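# A short proof of the nearby Lagrangian conjecture for pinwheels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaloglou, Bargalló i Gómez and Hauber proved that every Lagrangian $(p,q)$-pinwheel in the rational homology ball $B_{p,q}$ is Hamiltonian isotopic to the standard one. We give a short proof. A $p^2$-fold cover of the complement of the pinwheel is $\mathbb C^2\setminus 0$, which gives uniqueness up to symplectomorphism. One exceptional sphere and one gradient flow then push the support of that symplectomorphism off the standard pinwheel.

## 1. Introduction

Fix coprime integers $0<q<p$. The group $G$ of $p$-th roots of unity acts freely on
$$A=\{xy+z^p=1\}\subset\mathbb C^3,\qquad \zeta\cdot(x,y,z)=(\zeta x,\zeta^{-1}y,\zeta^qz).$$
Let $B=B_{p,q}=A/G$, with the Kähler form $\omega$ induced from $\mathbb C^3$. Its skeleton is the *standard pinwheel*
$$L_0=\{|x|=|y|,\ z^p\in[0,1]\}/G.$$

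As in [ABH, §2.2], a *Lagrangian $(p,q)$-pinwheel* is the image of a Lagrangian immersion $f:D^2\to B$ with two properties. First, $f$ identifies exactly those pairs of boundary points that differ by a $p$-th root of unity. Second, near the core circle $f(\partial D^2)$ there are Darboux coordinates with values in $T^*S^1\times\mathbb C$ in which
$$f(t,s)=\Big(pt,\ \frac{q}{2p}s^2,\ se^{iqt}\Big),\tag{1}$$
where $(t,s)$ are collar coordinates on $D^2$.

**Theorem.** *For every Lagrangian $(p,q)$-pinwheel $L\subset B$ there is a compactly supported Hamiltonian isotopy of $B$ taking $L_0$ to $L$.*

### Previous work

The case $p=2$ concerns $\mathbb{RP}^2\subset T^*\mathbb{RP}^2$; see Hind [H], Hind–Pinsonnault–Wu [HPW] and Adaloglou [Ad]. The general case is the main theorem of Adaloglou, Bargalló i Gómez and Hauber [ABH]. To my knowledge theirs is the only previous proof. It has two parts.

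The first part, building on [ABEHS], proves uniqueness up to symplectomorphism. It uses neck-stretching, the rational blow-up, and a continued-fraction analysis of the broken fibres of a ruling.

The second part computes the weak homotopy type of $\operatorname{Symp}_c(B)$. It uses a space of symplectic cylinders, Dimitroglou Rizell's conic fibrations [DR], the symplectomorphism group of a neighbourhood of the Whitney sphere, and Buck's work on the monodromy [Bu].

### What is new

The contribution of this paper is the proof. It rests on direct arguments for two statements.

**Proposition A.** *Every symplectic embedding $\iota$ of a neighbourhood of $L_0$ into $B$ agrees near $L_0$ with some $\psi\in\operatorname{Symp}_c(B)$.*

**Proposition B.** *Every $\psi\in\operatorname{Symp}_c(B)$ is isotopic in $\operatorname{Symp}_c(B)$ to a map $\psi'$ that is the identity near $L_0$.*

*Proof of the Theorem.* By the neighbourhood theorem (M3) below, $L=\iota(L_0)$ for some $\iota$. Take $\psi$ and $\psi'$ from the propositions. Then $\psi\circ(\psi')^{-1}$ equals $\iota$ near $L_0$ and is isotopic to the identity in $\operatorname{Symp}_c(B)$. The isotopy has a compactly supported Hamiltonian, because $H^1_c(B;\mathbb R)\cong H_3(B;\mathbb R)=0$. ∎

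Each proposition comes from one observation.

- **For A.** The first Chern class forces the complement of $\iota(L_0)$ to be a homology cobordism between lens spaces. Its universal abelian cover therefore has two spherical ends, and Gromov's characterisation of $\mathbb C^2$ applies.
- **For B.** We straighten the plane $\{x=0\}$, whereas [ABH] straighten the cylinder $\{z=0\}$. On the complement of this plane, an explicit Liouville flow moves every compact set off $L_0$.

The proof uses no neck-stretching, rational blow-up, continued fractions or nodal curves, and no result of [ABH]. It does not need the homotopy type of $\operatorname{Symp}_c(B)$, and we do not reprove that computation.

Several ingredients are borrowed. Symplectic homology cobordisms of lens spaces were studied, using orbifold curves, by Chen [C1], and Lemma 1 is also his [C2]. The compactification in Lemma 4 and the idea of following its exceptional spheres come from Evans's treatment of the $A_n$ Milnor fibres [E1, §7]. Conjugating by a Liouville flow and straightening a symplectic disc are standard devices; compare [E1, §2] and [O, §3.2]. The map in Lemma 3 is a boundary twist, which takes the place of the pintwist of [Bu, ABH].

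## 2. Preliminaries

Fix a smooth function $\beta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. "At infinity" means outside a compact set.

### Classical tools

We use Moser's and Gray's arguments and the standard neighbourhood theorems. We also use that $\operatorname{Symp}_c(\mathbb R^2)$ is connected, which follows from Smale's theorem [S] by Moser's argument. Holomorphic curves enter only through three classical results.

**(T1)** ([G], [MS, Theorem 9.4.2].) Let $M$ be a connected symplectic 4-manifold containing no symplectic sphere of square $-1$. Let $j$ be a symplectomorphism from the complement of a closed ball in $\mathbb C^2$ onto the complement of a compact set in $M$. Then some symplectomorphism $\mathbb C^2\to M$ equals $j$ at infinity.

**(T2)** ([G], [MS, §9.4].) Let $J$ be compatible with a product form $\sigma\oplus\sigma$ on $S^2\times S^2$. The $J$-spheres in the classes of the two factors are the fibres of two smooth fibrations. Fibres of different fibrations meet once, transversally.

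**(T3)** ([HLS], [MS].) Let $J_t$, $t\in[0,1]$, be a smooth path of compatible almost complex structures on a closed symplectic 4-manifold $(Y,\Omega)$. Let $\Sigma_0$ be an embedded $J_0$-sphere of square $-1$ whose area is the least positive value of $[\Omega]$ on $H_2(Y;\mathbb Z)$. Then $\Sigma_0$ extends to a smooth family of embedded $J_t$-spheres $\Sigma_t$.

No genericity is needed in (T3). Least area excludes bubbling. A sphere in this class is embedded by adjunction, unique by positivity of intersections, and regular by automatic transversality.

### The model

Put
$$\rho=\tfrac14\big(|x|^2+|y|^2+|z|^2\big),\qquad \mu=\tfrac12\big(|x|^2-|y|^2\big).$$
With $d^cf=-df\circ i$ we have $\omega=dd^c\rho$. The gradient of any function $f$ with $dd^cf=\omega$ is a Liouville field.

The function $\mu$ generates the circle action $(e^{i\theta}x,e^{-i\theta}y,z)$ on $B$. The orbits are the fibres of the proper map
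$$(\mu,z^p):B\to\mathbb R\times\mathbb C.$$
An orbit with $\mu\ne0$ is free exactly when $z\neq0$.

Let $\Gamma\cong\mathbb Z/p^2$ be the group generated by
$$\gamma=\operatorname{diag}\big(e^{2\pi i/p^2},\,e^{2\pi i(pq-1)/p^2}\big).$$
It acts freely on $\mathbb C^2\setminus0$, whose coordinates we call $(u,v)$.

The following facts are standard [LM, E2, Ka, ES, Kh]. For completeness they are verified in the Appendix.

**(M1)** There is a symplectic identification $B\setminus L_0=(\mathbb C^2\setminus0)/\Gamma$ under which $\mu=(|u|^2-|v|^2)/2p$. The sets $B_r=L_0\cup\{|u|^2+|v|^2\le r^2\}$ are compact domains and deformation retracts of $B$. They exhaust $B$ and shrink to $L_0$.

**(M2)** The group $H^2(B;\mathbb Z)\cong\mathbb Z/p$ is generated by $c_1(B)$. All other reduced cohomology groups vanish.

**(M3)** For every $(p,q)$-pinwheel $L\subset B$ there is a symplectic embedding $\iota$ of a neighbourhood of $L_0$ with $\iota(L_0)=L$.

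## 3. Proof of Proposition A

We need the equivariant form of Gromov's argument [C2, Theorem 2.4]. We include its proof.

**Lemma 1.** *A symplectic action of $\Gamma$ on $(\mathbb C^2,\omega_0)$ that equals the linear action at infinity is conjugate to the linear action by a compactly supported symplectomorphism.*

*Proof.* Choose an invariant compatible $J$ and a number $R$ such that, outside $\{|u|,|v|\le R\}$, the action is linear and $J=i$. Both $J$ and the action extend to $\mathbb{CP}^1\times\mathbb{CP}^1$. There (T2) applies, with $\sigma$ an area form that is standard on the disc of radius $R$.

The two fibres through a point $w$ meet the spheres at infinity in points $(F_1(w),\infty)$ and $(\infty,F_2(w))$. The map $F=(F_1,F_2)$ is a diffeomorphism that fixes these two spheres pointwise and conjugates the action to the linear one. The kernels of $dF_1$ and $dF_2$ are transverse $J$-complex lines, and each $F_k$ preserves the transverse orientation. Hence $F^*\omega_0$ tames $J$ on $\mathbb C^2$.

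For $|c|>R$ the sphere $\{u=c\}$ is a fibre, so $F_1-u$ vanishes for $|u|>R$. It is also a smooth function of $(u,1/v)$ that vanishes at $v=\infty$. The symmetric statements hold for $F_2-v$. Thus $F-\mathrm{id}$ and its first derivatives tend to zero at infinity.

For large $R'$, put
$$F'(w)=w+\beta(|w|-R')\,(F(w)-w).$$
This map is still equivariant, and $F'^*\omega_0$ still tames $J$. It is a local diffeomorphism equal to the identity at infinity, hence a diffeomorphism.

The forms $(1-t)\omega_0+tF'^*\omega_0$ are invariant and tame $J$. Their $t$-derivative has an invariant compactly supported primitive. Equivariant Moser therefore corrects $F'$ to the required symplectomorphism. ∎

Now let $\iota$ be as in Proposition A, and put $L=\iota(L_0)$. Choose $\varepsilon$ small and $R$ large, and set
$$W=B_R\setminus\operatorname{int}\iota(B_\varepsilon).$$
Its inner and outer boundaries $\partial_-W$ and $\partial_+W$ are copies of $S^3/\Gamma$.

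**Step 1: $W$ is a homology cobordism.** Since $\iota$ is symplectic, $\iota^*c_1(B_R)=c_1(B_\varepsilon)$. By (M2), the map $\iota^*:H^*(B_R;\mathbb Z)\to H^*(B_\varepsilon;\mathbb Z)$ is an isomorphism.

Excision gives $H^*(W,\partial_-W)=0$. Universal coefficients and Lefschetz duality then give $H_*(W,\partial_\pm W)=0$. In particular, both maps
$$\Gamma\cong H_1(\partial_\pm W)\to H_1(W)$$
are isomorphisms.

**Step 2: the cover is $\mathbb C^2\setminus0$.** The manifold $B\setminus L$ is $W$ with two collars attached. By Step 1, its universal abelian cover restricts to the universal cover of each collar. The two ends of the cover are therefore a punctured standard ball and the exterior of a standard ball in $\mathbb C^2$.

Fill in the puncture with a point $o$. We obtain a connected symplectic manifold $M$ with two symplectic charts:

- a chart $j_0$, defined near $0\in\mathbb C^2$, which sends $0$ to $o$ and covers $\iota$;
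- a chart $j_\infty$, defined outside a ball, which covers the identity.

Identify the deck group with $\Gamma$ so that $j_\infty$ is equivariant. The action extends to $M$, with $o$ as its only fixed point, and $j_0\gamma=\gamma^kj_0$ for some $k$.

The symplectic form is exact on $M\setminus o$, and any surface can be pushed off $o$. So $M$ contains no symplectic sphere. By (T1) and Lemma 1, there is an equivariant symplectomorphism $\Phi:\mathbb C^2\to M$ equal to $j_\infty$ at infinity. Necessarily $\Phi(0)=o$.

**Step 3: matching at the origin.** The symplectic germ $g=\Phi^{-1}j_0$ fixes $0$ and satisfies $g\gamma=\gamma^kg$. Write $dg(0)=UP$, with $U$ unitary and $P$ positive definite and symplectic. Uniqueness of the polar decomposition gives
$$P\gamma=\gamma P,\qquad U\gamma U^{-1}=\gamma^k.$$

So $\gamma^k$ is either $\gamma$ or $\gamma$ with its diagonal entries exchanged. In the second case $(pq-1)^2\equiv1\pmod{p^2}$, so $p\mid 2q$. Then $p=2$ and $\gamma$ is scalar. In both cases $\gamma^k=\gamma$, so $g$ is equivariant.

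We can now join $g$ to the identity through equivariant symplectic germs fixing $0$. First use $w\mapsto g(tw)/t$ to reach $UP$. Then use $UP^t$ to reach $U$. Finally use a path in the centraliser of $\gamma$ in $U(2)$, which is either $T^2$ or $U(2)$.

Near $0$ this path is generated by invariant Hamiltonians. Cutting them off radially gives an equivariant $h\in\operatorname{Symp}_c(\mathbb C^2)$ equal to $g$ near $0$.

The equivariant map $\Phi h$ equals $j_0$ near $0$ and $j_\infty$ at infinity. It descends to a symplectomorphism $B\setminus L_0\to B\setminus L$ that equals $\iota$ near $L_0$ and the identity at infinity. Extending it over $L_0$ by $\iota$ gives $\psi$. ∎

## 4. Proof of Proposition B

Consider the symplectic plane
$$E=\{x=0\}/G=\{\mu\le0,\ z^p=1\}\subset B.$$

**Lemma 2.** *Proposition B holds for every $\chi\in\operatorname{Symp}_c(B)$ that is the identity near $E$.*

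*Proof.* On $B\setminus E$, the function
$$f=\rho-\log|x|$$
is proper and bounded below, and $dd^cf=\omega$. So the flow $\sigma_s$ of $-\nabla f$ exists for all $s\geq0$ and satisfies $\sigma_s^*\omega=e^{-s}\omega$.

The field $\nabla\mu$ generates $(e^sx,e^{-s}y,z)$. Therefore
$$d\mu(\nabla f)=df(\nabla\mu)=\mu-1,\qquad\text{and so}\qquad \mu\circ\sigma_s=1+e^{-s}(\mu-1).$$

The maps $\sigma_s\chi\sigma_s^{-1}$, extended by the identity, form a path in $\operatorname{Symp}_c(B)$ starting at $\chi$. Their supports are the compact sets $\sigma_s(\operatorname{supp}\chi)$. For large $s$ these lie in $\{\mu>0\}$, whereas $L_0\subset\{\mu=0\}$. ∎

It remains to make $\psi$ the identity near $E$. Call two properly embedded symplectic planes in $B$ *isotopic* if they are joined by a smooth family of such planes that is constant outside a compact set.

For a smooth function $\ell:(-\infty,0]\to\mathbb C$ vanishing near $0$, put
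$$E_\ell=\{\mu\le0,\ z^p=e^{\ell(\mu)}\}.$$
This is a properly embedded plane that coincides with $E$ near $\mu=0$. It is symplectic, because where $\mu<0$ it is tangent to the Hamiltonian field of $\mu$ and $d\mu$ is nonzero on it.

If $\ell=2\pi ik$ near $-\infty$ with $k\in\mathbb Z$, we call $E_\ell$ a *spiral of degree $k$*. Spirals of the same degree are isotopic, by linear interpolation of $\ell$.

**Lemma 3.** *For each $k\in\mathbb Z$ there is $\tau\in\operatorname{Symp}_c(B)$, equal to the identity near $L_0$, such that $\tau(E)$ is a spiral of degree $k$.*

*Proof.* Choose an integer $a$ with $aq\equiv1\pmod p$. In the coordinates of (M1), consider the rotations
$$r_t=\operatorname{diag}\big(e^{2\pi i at/p^2},\,e^{2\pi i(p-a)t/p^2}\big).$$
They satisfy $r_1=\gamma^a$, and $r_t$ multiplies $(uv)^p$ by $e^{2\pi it}$.

Multiply their Hamiltonian by a radial function that is $0$ near the origin and $1$ at infinity. The resulting flow $\tau_t$ on $B$ is the identity near $L_0$, preserves $\mu$, and commutes with the circle action. For integer $t$ it is compactly supported.

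Since $\tau_t$ takes free orbits to free orbits, $\tau_t(E)=E_{\ell_t}$ for a continuous family $\ell_t$ with $\ell_0=0$. For $m<0$, each of the functions $z^p$ and $(uv)^p$ identifies the space of free orbits in $\{\mu=m\}$ with $\mathbb C^*$. For $m\ll0$ we have $\tau_t=r_t$ on this level. So the loop $t\mapsto e^{\ell_t(m)}$, $0\le t\le1$, has winding number $\pm1$. Take $\tau=\tau_{\pm k}$. ∎

**Lemma 4.** *For every $\psi\in\operatorname{Symp}_c(B)$, the plane $\psi(E)$ is isotopic to a spiral.*

*Proof.* The Milnor fibre $A$ is simply connected and has one end. So $\psi$ has a lift $\tilde\psi$ to $A$ that is the identity at infinity. This lift commutes with $G$, since it does so at infinity. Choose a path of $G$-invariant $\omega$-compatible structures $J_t$ from $J_0=\tilde\psi_*i$ to $J_1=i$, all equal to $i$ outside a compact set $C$.

*Compactification.* Let $Y$ be the blow-up of $\mathbb{CP}^2\supset\mathbb C^2_{x,z}$ at the $p$ points $\{x=0,\ z^p=1\}$. Let $H$ be the line at infinity and $S$ the proper transform of $\{x=0\}$. Then
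$$Y\setminus H=\{(x,y,z)\in\mathbb C\times\mathbb{CP}^1\times\mathbb C:\ xy=1-z^p\},\qquad S\setminus H=\{y=\infty\}.$$
Thus $A=Y\setminus(H\cup S)$. The structures $J_t$, the map $\tilde\psi$ and the $G$-action all extend to $Y$. The group $G$ permutes the $p$ exceptional spheres freely, and their affine parts are the lifts of $E$.

The divisor $D=pH+S$ satisfies $D\cdot H=p+1$ and $D\cdot S=1$. It meets every other curve, because $A$ is affine. By Nakai's criterion it is ample. Hence $A$ carries an exhausting function $\varphi$ such that $dd^c\varphi$ extends to a Kähler form on $Y$ Poincaré dual to $D$. After subtracting a constant, $\varphi<0$ on $C$.

Let $\kappa$ be a smooth convex function that vanishes on $(-\infty,0]$ and has slope $1$ on $[1,\infty)$. For large $N$, the form
$$\Omega=dd^c\big(\beta(\varphi-1)\,\rho+N\kappa(\varphi)\big)$$
extends to a Kähler form on $Y$ dual to $ND$. It equals $\omega$ near $C$, so every $J_t$ is $\Omega$-compatible.

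*The spheres.* Let $\Sigma_0$ be the image under $\tilde\psi$ of the exceptional sphere over $(x,z)=(0,1)$. It is $J_0$-holomorphic, with $\Sigma_0\cdot H=0$ and $\Sigma_0\cdot S=1$. Its area is therefore $N$, the least positive value of $[\Omega]$. By (T3) it extends to a family of embedded $J_t$-spheres $\Sigma_t$.

Positivity of intersections shows that $\Sigma_t$ misses $H$, is disjoint from its other $G$-translates, and meets $S$ once, transversally. Let $z_t$ be the $z$-coordinate of that intersection point. Then $z_0=1$. Also $z_t\neq0$, because $G$ fixes the point $z=0$ of $S$.

The sphere $\Sigma_1$ is holomorphic and misses $H$, so $x$ and $z$ are constant on it. It is therefore one of the exceptional spheres.

Thus the planes $P_t=\Sigma_t\setminus S$ are $\omega$-symplectic and project to embedded planes in $B$, running from $\psi(E)$ to $E$. We must still stop their ends from moving.

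*The ends.* For large $R$, the set $P_t\cap\{|y|\ge R\}$ is a graph $z=h_t(y)$, where $h_t$ is holomorphic at $\infty$ and $h_t(\infty)=z_t$. Replace $h_t$ by
$$z_t+\beta(|y|-R)\,\big(h_t(y)-z_t\big).$$
On the new graph, both $z-z_t$ and $x=(1-z^p)/y$ are $O(1/R)$ in $C^1$ as functions of $y$, uniformly in $t$. So for large $R$ the graph is symplectic. Since $z_t\ne0$, it is still disjoint from its translates. The planes $P_0$ and $P_1$ do not change.

Project to $B$. For large $m$, the part of the $t$-th plane in $\{\mu\le-m\}$ is now given by $z^p=(z_t)^p$. Replace this part by
$$\big\{\mu\le-m,\ \ z^p=(z_{t\beta(-\mu-m)})^p\big\}.$$
This surface is symplectic for the same reason as $E_\ell$, and it coincides with $E$ where $\mu\le-m-1$. The resulting family is an isotopy. It starts at $\psi(E)$ and ends at a spiral. ∎

The last lemma is the usual isotopy extension argument.

**Lemma 5.** *If $\chi\in\operatorname{Symp}_c(B)$ and $\chi(E)$ is isotopic to $E$, then some $\phi\in\operatorname{Ham}_c(B)$ equals $\chi$ near $E$.*

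*Proof.* We construct symplectic embeddings $e_t$ of a tubular neighbourhood of $E$, running from the inclusion to $\chi$. At each stage they will equal the inclusion outside a fixed compact set.

By Moser's argument, the given isotopy can be parametrised by area-preserving embeddings $e_t:E\to B$. Since $\operatorname{Symp}_c(\mathbb R^2)$ is connected, we can arrange that $e_1=\chi|_E$.

Cover $e_t$ by isomorphisms of symplectic normal bundles, starting at the identity. At $t=1$, the result differs from $d\chi$ by a compactly supported map $E\to \mathrm{SL}(2,\mathbb R)$. Since $\pi_2(\mathrm{SL}(2,\mathbb R))=0$, we can remove this difference.

The symplectic neighbourhood theorem with parameters now extends $e_t$ to a neighbourhood of $E$. Its Moser step changes nothing where the maps are already symplectic. So the values at $t=0$, at $t=1$ and at infinity can be prescribed.

The neighbourhood is simply connected, so the velocity of $e_t$ is Hamiltonian. Since $E$ has one end, the Hamiltonians can be normalised to vanish at infinity. Cut them off outside a smaller neighbourhood of $e_t(E)$, and let $\phi$ be the time-one map. ∎

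*Proof of Proposition B.* By Lemmas 3 and 4, $\psi(E)$ is isotopic to $\tau(E)$ for some $\tau\in\operatorname{Symp}_c(B)$ that is the identity near $L_0$. Applying Lemma 5 to $\tau^{-1}\psi$ gives
$$\psi=\tau\phi\chi,$$
where $\phi\in\operatorname{Ham}_c(B)$ and $\chi$ is the identity near $E$. By Lemma 2, $\chi$ is isotopic to a map $\chi'$ that is the identity near $L_0$. Take $\psi'=\tau\chi'$. ∎

## Appendix. The standard facts about the model

**(M1).** For $t\in[0,1]$ let $A_t=\{xy+z^p=t\}\setminus\{0\}$. The Liouville field $\nabla\rho$ of $A_t$ is the orthogonal projection of $\frac12(x,y,z)$, so it is complete.

Put $a=z^p$ and $n=|x|^2+|y|^2+p^2|z|^{2p-2}$. Computing the projection shows that along the flow
$$\dot\mu=\mu,\qquad \dot a=\frac{p(|x|^2+|y|^2)}{2n}\,a+\frac{p^2|z|^{2p-2}}{n}\,(a-t).$$
The set $\Lambda_t=\{\mu=0,\ a\in[0,t]\}$ is invariant: real $a$ stays real, and on $\{\mu=0\}$ the values $a=0$ and $a=t$ are stationary. The two coefficients in $\dot a$ are nonnegative and have sum at least $1$. So $d=\operatorname{dist}(a,[0,t])$ satisfies $\dot d\ge d$ wherever $d>0$.

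Hence every other trajectory is unbounded forwards and approaches $\Lambda_t$ backwards (the origin, if $t=0$). Since $\rho\le\frac34$ on $\Lambda_t$, the manifold $A_t\setminus\Lambda_t$ is the symplectisation of $A_t\cap\{\rho=1\}$. Gray's theorem, applied equivariantly for $S^1\times G$, identifies $A\setminus\Lambda_1$ with $A_0$.

The map $(u,v)\mapsto(u^p,-v^p,uv)$ identifies $(\mathbb C^2\setminus0)/\Gamma$ with $A_0/G$. In polar coordinates one sees that the pullback of $d^c\rho$ equals the pullback of the standard Liouville form under
$$(u,v)\mapsto\Big(u\sqrt{p|u|^{2p-2}+|v|^2},\ \ v\sqrt{p|v|^{2p-2}+|u|^2}\Big).$$
This torus-equivariant self-map of $\mathbb C^2\setminus0$ is therefore a local diffeomorphism. It is proper, hence a diffeomorphism. In the new coordinates $\mu=(|u|^2-|v|^2)/2p$ and the Liouville field is radial. This gives (M1).

**(M3).** We first check that $L_0$ is a pinwheel. It is the image of the Lagrangian disc $\{y=\bar x,\ 0\le z\le1\}\subset A$, whose $G$-translates meet only along their common boundary.

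Near that boundary, parametrise $\{\mu=0\}$ by $(x,y)=\sqrt{1-z^p}\,(e^{i\theta},e^{-i\theta})$. There $\omega$ restricts to the pullback of a $G$-invariant area form on the $z$-disc. Rescaling along rays gives a $G$-equivariant coordinate $w$ in which this area form is the standard one, $\omega_w$. By the equivariant coisotropic neighbourhood theorem, $\omega=dm\wedge d\theta+\omega_w$ nearby, for a suitable transverse coordinate $m$.

The functions
$$\Big(-p\theta,\ \ \tfrac1p\big(m+\tfrac q2|w|^2\big),\ \ e^{-iq\theta}w\Big)$$
are then Darboux coordinates on the quotient. In them the disc $\{m=0,\ w=s\ge0\}$ has the form (1), with $t=-\theta$.

Now let $f_0$ and $f$ parametrise $L_0$ and $L$. After reparametrising, (1) holds for both in the same collar coordinates. The two charts give a symplectomorphism $\iota_1$ between neighbourhoods of the cores, with $\iota_1f_0=f$ near $\partial D^2$.

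On a slightly smaller closed disc $D'$, both maps are Lagrangian embeddings. The relative Weinstein theorem extends $ff_0^{-1}$ symplectically to a neighbourhood of $f_0(D')$, agreeing with $\iota_1$ near $f_0(\partial D')$. There is no framing obstruction, since the Lagrangian complements of a Lagrangian plane form a contractible space. The two maps glue to a local symplectomorphism that sends the compact set $L_0$ bijectively to $L$. It is therefore an embedding near $L_0$.

**(M2).** The domains $B_r$ shrink to $L_0$, so $B$ has the cohomology of $L_0$. This is a circle with a disc attached by a map of degree $p$.

The nowhere vanishing holomorphic form $dx\wedge dz/x$ on $A$ transforms under $G$ by the character $\zeta\mapsto\zeta^q$. So the canonical bundle of $B$ is flat, with holonomy of order $p$. Since $H^1(B;\mathbb R)=0$, the Bockstein map $H^1(B;U(1))\to H^2(B;\mathbb Z)$ is injective. Hence $c_1(B)$ has order $p$.
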